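\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4-1}
\usepackage{bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Resolving Angular Rotons and Droplet Crystals in an Oblate Dipolar Quantum Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive what in situ images of an oblate dipolar condensate reveal about its angular rotons and its crystallization. The static structure factor of rotationally aligned images obeys an exact parity rule, which removes the ordered part of even modes and keeps that of odd modes. Explicit bounds show that the $m=3$ roton can therefore outweigh a softer and more populated $m=2$ roton in thermal equilibrium. The angular harmonics of unrotated images separate the modes without this bias. For these harmonics we prove a sharp lower bound on the depth of the crystalline free-energy minimum in terms of the Binder ratio. It distinguishes a droplet crystal from a thermal roton of the same symmetry for any interaction, and isotropic Gaussian detection noise cannot trigger it falsely.
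\end{abstract}

\maketitle

A roton minimum in the excitation spectrum shows that a superfluid is close to forming a crystal \cite{Landau,Nozieres}. In dipolar Bose-Einstein condensates (BECs) the depth of this minimum can be tuned \cite{Santos}, and its softening has been followed through the density fluctuations of an elongated gas \cite{Hertkorn1D}. A circular trap sorts the rotons by their angular momentum $m$ into radial ($m=0$) and angular ($m>0$) modes \cite{Ronen,Bisset}. Several of them soften together, and each is associated with a different arrangement of droplets \cite{Hertkorn2D}.

Schmidt \emph{et al.} \cite{Schmidt} found signatures of these modes by rotating each image until its strongest Fourier peak pointed along a fixed axis. The structure factor of the aligned images became sixfold symmetric and passed through a maximum near the crystallization. Two questions remained open. The weight $\alpha_3$ assigned to the $m=3$ roton exceeded the weight $\alpha_2$ of the $m=2$ roton, although the latter was calculated to be softer. This was attributed to nonequilibrium dynamics or to limits of the Lee-Huang-Yang (LHY) approximation. In addition, the analysis could not tell an excited roton from a crystal of the same symmetry. The second difficulty persists in box traps, where thermal fluctuations smooth out the onset of azimuthal modulation \cite{Kalia}. Cumulants and histograms of order parameters are now measured in quantum gases \cite{Biagioni,Chandrashekara,Beregi}, but we know of no quantitative criterion for the crystal that holds regardless of the interaction and the detection noise.

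In this Letter, we address both questions analytically. We show that alignment treats even and odd modes differently, and we bound the effect tightly enough to prove that $\alpha_3>\alpha_2$ occurs in equilibrium. We then give a mode-resolved analysis that needs no alignment, together with an optimal criterion for crystalline order. It uses the same kind of data as Ref.~\cite{Schmidt}. We present no new measurements or simulations.

Several ingredients are known. Alignment can create structure in electron microscopy \cite{Henderson} and in the analysis of Pauli crystals \cite{Fremling}. Rotation-invariant correlations go back to Kam \cite{Kam}, and phase scrambling to the method of surrogate data \cite{Theiler}. Moment ratios and histograms of an order parameter are standard in finite-size scaling \cite{Binder,LeeKosterlitz}. The new results are the parity rule (\ref{eq:parity}), the bounds (\ref{eq:even}) and (\ref{eq:odd}), and the inequality (\ref{eq:depth}) with its stability under noise.

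We write the Fourier transform of the column density of $N$ atoms as
\begin{equation}
n(k,\phi)=\sum_m n_m(k)e^{im\phi}=e(k,\phi)+i\,o(k,\phi).
\end{equation}
Since the density is real, the real part $e$ contains the even $m$ and the imaginary part $o$ the odd $m$. An alignment rule assigns an angle $\theta$ to each image and returns $n^\theta(k,\phi)=n(k,\phi+\theta)$. The aligned structure factor is $S^\theta=\av{|n^\theta-\av{n^\theta}|^2}/N$, where the brackets average over shots.

First, we consider any ensemble that is invariant under the inversion $\bm r\to-\bm r$, and any rule that depends only on $|n(\bm k)|$. This covers circular and elliptic traps on both sides of the transition. Inversion reverses the sign of $o$ without changing $\theta$. The aligned mean of $o$ therefore vanishes, and \cite{supmat}
\begin{equation}\label{eq:parity}
N S^\theta=\Var\big[e^\theta\big]+\big\langle (o^\theta)^2\big\rangle .
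\end{equation}
Even modes contribute only their fluctuations about the aligned mean. Odd modes contribute their entire power, including any static order.

The consequences are clearest for crystals that do not fluctuate at all. If a rigid triangle of droplets appears with probability $p_\triangle$ and a rigid square otherwise, then
\begin{equation}\label{eq:mix}
N S^\theta=p_\triangle\,o_\triangle^2+p_\triangle(1-p_\triangle)(e_\triangle-e_\square)^2 .
\end{equation}
A pure ensemble of squares gives $S^\theta=0$, while a pure ensemble of triangles gives a sixfold pattern of order $N$. The sixfold weight thus falls when squares replace triangles. This agrees qualitatively with Ref.~\cite{Schmidt}, where $\alpha_3$ peaks just after the transition and declines as four droplets become more likely than three.

A maximum of $S^\theta$ accordingly need not mark the onset of crystallization. Suppose that the intensity $I$ of an odd mode has the Landau weight $\exp[-(aI+uI^2)/k_BT]$. Its contribution to the angular average of $S^\theta$ is proportional to $\av I$. Since $\dd\av I/\dd a=-\Var I/k_BT$, this contribution keeps growing as $a$ decreases through zero.

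Second, we consider thermal rotons in a circular trap. We keep the radial roton, one even mode $m\ge2$, and one odd mode $m'$ that does not divide $m$. In Bogoliubov theory,
\begin{align}\label{eq:model}
n(k,\phi)={}&\bar n(k)+Zf_0(k)+Af_m(k)\cos(m\phi-\xi)\nonumber\\
&+iBf_{m'}(k)\cos(m'\phi-\zeta),
\end{align}
with real radial functions $f$. Here $Z$ is a real Gaussian variable, $Ae^{i\xi}$ and $Be^{i\zeta}$ are circular complex Gaussians, and all three are independent. We set $\av{A^2}=\sigma_m^2$ and $\av{B^2}=\sigma_{m'}^2$.

We take $\theta$ to maximize the power $U(\phi)=\int\dd k\,w(k)|n(k,\phi)|^2$ in a radial window $w\ge0$, and normalize $\int wf_m^2=\int wf_{m'}^2=1$. Up to a term independent of $\phi$,
\begin{equation}\label{eq:U}
U=[c+A\cos(m\phi-\xi)]^2+B^2\cos^2(m'\phi-\zeta),
\end{equation}
where $c=\int w\,(\bar n+Zf_0)f_m$. Only the even mode interferes with the mean density. This interference selects its sign, so that it enters the aligned mean image and is subtracted with it.

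Following Ref.~\cite{Schmidt}, we integrate $S^\theta$ over an annulus and call $\alpha_m$ the amplitude of its $2m$-fold harmonic. We write $\alpha_m=\eta_mP_m$, where $P_m$ is the contribution of mode $m$ to the true structure factor in that annulus. An unbiased measurement would have $\eta=1$. We prove \cite{supmat} that the even mode obeys
\begin{equation}\label{eq:even}
\eta_m\le0.23+\pi\Pr(c<0.7\,\sigma_m),
\end{equation}
whereas the odd mode obeys
\begin{equation}\label{eq:odd}
\eta_{m'}\ge\frac{1-e^{-b}}{b},\quad
b=\frac{m^2}{m'^2}\,\frac{\sigma_m^2+\frac{\sqrt\pi}{2}\sigma_m\av{|c|}}{\sigma_{m'}^2}.
\end{equation}
Neither bound assumes that one mode dominates. The constant $0.23$ cannot be lowered below $1-\pi/4\simeq0.215$.

As an example we take $m=2$, $m'=3$ and constant $c$, with the same window for alignment and analysis. Equal populations and $c=\sigma_2$ then give $\alpha_3>2.9\,\alpha_2$. More generally,
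\begin{equation}\label{eq:inversion}
\alpha_3>1.1\,\alpha_2\quad\text{if}\quad P_3\ge0.6\,P_2,\quad0.7\le c/\sigma_2\le2 .
\end{equation}
A soft mode of energy $E\ll k_BT$ has $P\propto T/E^2$ at fixed oscillator strength. For equal strengths, Eq.~(\ref{eq:inversion}) allows the $m=3$ roton to lie $29\,\%$ above the $m=2$ roton. If $P_3\ge0.9\,P_2$, the excess persists over the whole decade $0.7\le c/\sigma_2\le7$. For $c\to\infty$, by contrast, $\alpha_3$ vanishes at any fixed populations.

The ratio $\alpha_3/\alpha_2$ is therefore not a population ratio. A value above one does not by itself indicate nonequilibrium or a failure of the LHY approximation. We do not claim to reproduce the measured value. It depends on $c$, on the residual trap anisotropy, and on further modes, in particular the soft $m=1$ roton omitted from Eq.~(\ref{eq:model}).

All modes can be treated together by working with the unrotated images. In a circular trap, $S_m(k)=\Var[n_m(k)]/N$ needs no orientation, and the sum over $m$ is the angular average of the true structure factor. The Bogoliubov expansion of the density \cite{Blakie} gives
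\begin{equation}
S_m(k)=\frac1N\sum_\nu|\delta n_{\nu m}(k)|^2\coth\frac{E_{\nu m}}{2k_BT},
\end{equation}
where only modes of angular momentum $m$ appear. Multiplying each $n_m$ by an independent random phase moreover leaves every rotation-invariant Gaussian ensemble unchanged. Comparing an aligned pattern with such scrambled copies tests whether independent rotons of any populations can account for it \cite{supmat}.

A second moment still cannot distinguish a roton from a crystal. A single odd mode, for instance, produces the same $S^\theta$ whether $B$ is thermal or has the same value in every shot. We therefore study the distribution $p(I)$ of
\begin{equation}
I=|z|^2,\qquad z=\int\dd^2r\,n(\bm r)\,W(r)\,e^{-im\phi_r},
\end{equation}
where $W$ is a fixed radial profile and $\phi_r$ the azimuth of $\bm r$. Symmetry gives $\av z=0$ for all $m>0$ in a circular trap and for odd $m$ in an elliptic one, and we restrict ourselves to these cases. In equilibrium, $F(I)=-k_BT\ln p(I)$ is the Landau free energy of the mode. A finite crystal is characterized by a minimum of $F$ at nonzero amplitude. We measure its depth in units of $k_BT$ by
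\begin{equation}\label{eq:Delta}
\Delta=\sup_{I\le I'}\ln\frac{p(I')}{p(I)}\ \ge0 .
\end{equation}
Every Gaussian state with $\av z=0$ has $\Delta=0$, however soft and strongly populated its rotons are.

The depth is constrained by the Binder ratio $g=\av{I^2}/\av I^2$. This ratio is $2$ for a thermal roton doublet, $\pi/2$ for the Landau weight at $a=0$, and $1$ for a rigid crystal. For every distribution with $1<g\le4/3$ we prove \cite{supmat}
\begin{equation}\label{eq:depth}
e^{\Delta}\ge\tfrac14(\gamma-1)^2(\gamma+2),\qquad\gamma=\sqrt{\frac{g}{g-1}} .
\end{equation}
Equality is attained at each such $g$, so no stronger conclusion can be drawn from this ratio. The bound is positive for $\Delta$ exactly when $g<4/3$. This threshold is the classical Gauss-Winckler inequality for decreasing densities \cite{Unimodal}, which Eq.~(\ref{eq:depth}) extends to a quantitative depth. Measuring $g=1.1$ establishes a minimum at least $1.96\,k_BT$ deep, and $g=1.05$ one at least $3\,k_BT$ deep. No model of the interaction enters.

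Common imperfections can only weaken this criterion \cite{supmat}. Isotropic optical blur merely changes $W$, and the imaging gain drops out. Independent isotropic Gaussian noise on $z$ cannot increase $\Delta$. Drifts of the scattering length, temperature or atom number cannot raise $\Delta$ above its largest value in the individual ensembles.

For $200$ shots, as taken in Ref.~\cite{Schmidt}, the standard error of $g$ for a thermal roton is about $0.14$, well below the distance from $2$ to $4/3$. Competing droplet numbers can push $g$ above $4/3$ even in the crystal. An exact two-bin test then bounds $\Delta$ directly \cite{supmat}. The criterion is sufficient but not necessary, and it concerns density order rather than phase coherence. Its reading as a free energy requires equilibrium, since a coherently driven mode can also give $\Delta>0$.

In conclusion, we have shown that the aligned structure factor suppresses even angular rotons and retains odd crystalline order. An excess of the $m=3$ over the $m=2$ weight is compatible with thermal equilibrium and a softer $m=2$ mode. Unrotated images give the contribution of each angular momentum separately, and their statistics provide a sharp, noise-tolerant certificate for the droplet crystal. Existing in situ data can thus be used to determine which rotons grow and to certify when one of them has crystallized.

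\clearpage
\section{Supplemental Material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection{Parity rule and rigid crystals}

Inversion maps $(e,o)$ to $(e,-o)$. It preserves $|n(\bm k)|$ and hence $\theta$, and it commutes with rotations. It also commutes with centering, normalization and post-selection on the atom number. For an inversion-symmetric ensemble, $(e^\theta,o^\theta)$ and $(e^\theta,-o^\theta)$ therefore have the same distribution. This gives $\av{o^\theta}=0$ and Eq.~(\ref{eq:parity}).

A rotation changes only the phase of $n_m$. Parseval's identity then yields
\begin{equation}
N\!\int_0^{2\pi}\!\frac{\dd\phi}{2\pi}\,S^\theta=\sum_m\av{|n_m|^2}-\sum_{m\ \mathrm{even}}|\av{n_m^\theta}|^2 .
\end{equation}
An odd mode thus contributes its full mean intensity to the angular average.

For Eq.~(\ref{eq:mix}) we assume that the rule brings each rigid crystal to one orientation, up to inversion. A square is inversion symmetric, so $o_\square=0$. The field $e^\theta$ takes the two values $e_\triangle$ and $e_\square$, and its variance is $p_\triangle(1-p_\triangle)(e_\triangle-e_\square)^2$. The field $(o^\theta)^2$ equals $o_\triangle^2$ with probability $p_\triangle$ and vanishes otherwise.

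For three identical round droplets with form factor $\mathcal F(k)$ on a circle of radius $R$,
\begin{equation}
n(k,\phi)=N\mathcal F(k)\sum_{m\in3\mathbb Z}i^mJ_m(kR)e^{im\phi}.
\end{equation}
At $p_\triangle=1$ this gives $S^\theta=4N\mathcal F^2[J_3(kR)\cos3\phi+\dots]^2$, where the dots stand for $m=9,15,\dots$

\subsection{Aligned weights of thermal rotons}

Reference~\cite{Schmidt} does not specify whether the modulus of the Fourier transform or its square is integrated to find $\theta$. Equation~(\ref{eq:parity}) holds for both choices. The bounds below are derived for the square, Eq.~(\ref{eq:U}), with ties broken at random.

We define the aligned phases $y=m\theta-\xi$ and $q=2m'\theta-2\zeta$, both taken in $(-\pi,\pi]$. The aligned even mode is $Af_m\cos(m\phi+y)$. The part of its variance that depends on $\phi$ is
\begin{equation}
\tfrac12f_m^2\operatorname{Re}\big[\big(\av{A^2e^{2iy}}-\av{Ae^{iy}}^2\big)e^{2im\phi}\big].
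\end{equation}
The square of the aligned odd mode is $\tfrac12f_{m'}^2B^2[1+\cos(2m'\phi+q)]$. The radial roton adds only the harmonics $0$ and $m$. These differ from $2m$ and $2m'$, because $m'$ does not divide $m$.

The ensemble is symmetric under $\phi\to-\phi$, so all averages of sines vanish. Without alignment, the two modes contribute $\tfrac12f_m^2\sigma_m^2$ and $\tfrac12f_{m'}^2\sigma_{m'}^2$ to the variance. Hence
\begin{align}
\eta_m&=|G|/\sigma_m^2,\qquad G=\av{A^2\cos2y}-\av{A\cos y}^2,\\
\eta_{m'}&=|\av{B^2\cos q}|/\sigma_{m'}^2 .
\end{align}

\subsection{Lower bound for the odd mode}

We write $U=h(\phi)+v\cos(L\phi-2\zeta)+\text{const}$, with $v=B^2/2$ and $L=2m'$. The argument holds for any smooth periodic $h$ that is independent of $B$ and $\zeta$ and satisfies $h''\ge-D$. For Eq.~(\ref{eq:U}) we may take $D=2m^2A(|c|+A)$.

Let $h$ attain its maximum $h_0$ at $\phi_0$, and let $\chi=L\phi_0-2\zeta$, taken in $(-\pi,\pi]$. This phase is uniformly distributed and independent of $h$ and $B$. We set $\kappa=L^2v/D$ and let $Q$ be the smallest nonnegative root of Kepler's equation
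\begin{equation}\label{eq:kepler}
Q+\kappa\sin Q=|\chi| .
\end{equation}
The left side is concave on $[0,\pi]$ and runs from $0$ to $\pi$. For $|\chi|<\pi$ it follows that $1+\kappa\cos Q>0$.

We first show that $|q|\le Q$, however many local maxima $U$ has. We drop the constant in $U$ and define $H(s)=\cos s-\tfrac\kappa2\sin^2s$. Moving away from $\phi_0$ by $\kappa\sin Q/L$ reduces the modulus of the phase from $|\chi|$ to $Q$. It lowers $h$ by at most $D\kappa^2\sin^2Q/2L^2=\tfrac12v\kappa\sin^2Q$. Therefore
\begin{equation}
U(\theta)\ge h_0+vH(Q).
\end{equation}
At the maximum of $U$ we have $h'(\theta)=Lv\sin q$. Taylor's theorem with the step $h'(\theta)/D$ gives $h_0\ge h(\theta)+h'(\theta)^2/2D$, and so
\begin{equation}
U(\theta)\le h_0+vH(q).
\end{equation}
Thus $H(|q|)\ge H(Q)$. The condition $U''(\theta)\le0$ gives $1+\kappa\cos q\ge0$. On the interval of $[0,\pi]$ where $1+\kappa\cos s\ge0$, the derivative $H'(s)=-\sin s\,(1+\kappa\cos s)$ is negative except at the end points. Both $|q|$ and $Q$ lie in this interval, which proves $|q|\le Q$.

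Next we average over $\chi$. For $\kappa\le1$, Eq.~(\ref{eq:kepler}) maps $[0,\pi]$ monotonically onto itself, and
\begin{equation}
\av{\cos Q}_\chi=\frac1\pi\int_0^\pi\!\dd Q\,\cos Q\,(1+\kappa\cos Q)=\frac\kappa2 .
\end{equation}
For $\kappa>1$ we differentiate Eq.~(\ref{eq:kepler}) at fixed $\chi$ and find
\begin{equation}
\frac{\partial}{\partial\kappa}\big[\kappa(1-\cos Q)\big]=\frac{(1-\kappa)(1-\cos Q)}{1+\kappa\cos Q}\le0 .
\end{equation}
Comparison with $\kappa=1$ gives $\av{\cos Q}_\chi\ge1-1/(2\kappa)$.

Finally, $s=B^2/\sigma_{m'}^2$ has the density $e^{-s}$, and $\kappa=s/b_D$ with $b_D=D/(2m'^2\sigma_{m'}^2)$. At fixed $h$,
\begin{align}
\av{s\cos q}&\ge\int_0^{b_D}\!\frac{s^2e^{-s}}{2b_D}\,\dd s+\int_{b_D}^\infty\!\Big(s-\frac{b_D}2\Big)e^{-s}\dd s\nonumber\\
&=\frac{1-e^{-b_D}}{b_D}.
\end{align}
This function equals $\int_0^1e^{-\lambda b_D}\dd\lambda$ and is convex in $b_D$. Since $\av A=\sqrt\pi\sigma_m/2$ and $A$ is independent of $c$, we have $\av{b_D}=b$. Jensen's inequality now gives Eq.~(\ref{eq:odd}).

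\subsection{Upper bound for the even mode}

We choose units with $\sigma_m=1$. Then $A$ has the density $2Ae^{-A^2}\le2A$, the mean $t=\sqrt\pi/2$, and the variance $V=1-\pi/4$.

The odd term in Eq.~(\ref{eq:U}) peaks at $\phi=(\zeta+j\pi)/m'$ for integer $j$. At these angles, $m\phi-\xi$ takes $\ell=m'/\gcd(m,m')\ge3$ equally spaced values modulo $2\pi$. Let $Y$ be the distance of the nearest value from $0$ if $c\ge0$, and from $\pi$ if $c<0$. It is uniform on $[0,\pi/\ell]$ and independent of $A$, $B$ and $c$. The following averages are largest for $\ell=3$:
\begin{align}
\av{1-\cos Y}&\le1-\frac{3\sqrt3}{2\pi}<0.1731,\\
\av{\sin^2Y}&\le\frac12-\frac{3\sqrt3}{8\pi}<0.2933 .
\end{align}

The maximum of $U$ is at least its value at that peak, so
\begin{equation}\label{eq:compare}
|c+A\cos y|\ge|c|+A\cos Y .
\end{equation}
Hence $x=|\cos y|$ obeys $x\ge\cos Y\ge1/2$. If $A<4c$, then also $\cos y>0$. Otherwise the left side of Eq.~(\ref{eq:compare}) would be at most $\max(c,A-c)<c+A/2$.

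We first bound $G_0=\av{A^2(2x^2-1)}-\av{Ax}^2$. Using $\av{Ax}^2\ge2t\av{Ax}-t^2$ and writing $(\cdot)_+$ for the positive part, we obtain
\begin{align}
G_0&\le V+\big\langle2A(1-x)[t-A(1+x)]\big\rangle\nonumber\\
&\le V+\av{1-\cos Y}\,\big\langle2A(t-\tfrac32A)_+\big\rangle .
\end{align}
The last average is at most $\int_0^{2t/3}4A^2(t-\tfrac32A)\,\dd A=\pi^2/162$. Therefore $G_0<0.2252$.

For the opposite direction we write $G_0=\Var(Ax)-\av{A^2(1-x^2)}$, where the subtracted term is at most $\av{\sin^2Y}$. We have
\begin{align}
\Cov(Ax,A)&=V-\av{A(A-t)(1-x)}\nonumber\\
&\ge V-\av{1-\cos Y}\av{A(A-t)_+},
\end{align}
and $\av{A(A-t)_+}=V+\av{A(t-A)_+}\le V+\pi^2/96$. The covariance thus exceeds $0.159$. The Cauchy-Schwarz inequality gives $\Var(Ax)\ge0.159^2/V>0.117$, and so $G_0>-0.18$.

It remains to restore the sign of $\cos y$. The difference $G-G_0=\av{Ax}^2-\av{A\cos y}^2$ is nonnegative. It is at most
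\begin{equation}
2t\,\av{A(x-\cos y)}\le4t\,\av{A\,\mathbf 1_{A\ge4c}} .
\end{equation}
We split this average according to whether $c\ge0.7$. Integration by parts gives
\begin{equation}
\av{A\,\mathbf 1_{A\ge2.8}}\le\Big(2.8+\frac1{5.6}\Big)e^{-7.84}<0.00118 .
\end{equation}
The remaining part is at most $t\Pr(c<0.7)$. Hence $G-G_0\le0.0042+\pi\Pr(c<0.7)$. Together with $-0.18<G_0<0.2252$, this proves Eq.~(\ref{eq:even}).

\subsection{Ratio of the $m=3$ and $m=2$ weights}

For a common window, $\rho=P_3/P_2$ equals $\sigma_3^2/\sigma_2^2$. For constant $c\ge0.7\,\sigma_2$, the two bounds give
\begin{equation}
\frac{\alpha_3}{\alpha_2}\ge\frac{\rho\,(1-e^{-b})}{0.23\,b},\qquad b=\frac4{9\rho}\Big(1+\frac{\sqrt\pi\,c}{2\sigma_2}\Big).
\end{equation}
The bound increases with $\rho$ and decreases with $c$. For $(\rho,c/\sigma_2)=(1,1)$, $(0.6,2)$ and $(0.9,7)$ we find $b\simeq0.838$, $2.054$ and $3.557$. The ratio then exceeds $2.9$, $1.10$ and $1.06$, respectively.

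For $c\to\infty$ the term $2cA\cos y$ dominates $U$. Then $y\to0$, and $q$ tends to $3\xi-2\zeta$, which is uniform and independent of $B$. Dominated convergence gives $\eta_2\to1-\pi/4$ and $\eta_3\to0$.

\subsection{Phase-scrambled images}

In a rotation-invariant ensemble, $\av{n_m}=0$ for $m\ne0$, and $\av{n_m(k)n_l(k')}=0$ unless $m+l=0$. The replacement $n_{\pm m}\to e^{\pm i\vartheta_m}n_{\pm m}$, with one angle for each $m>0$, keeps the image real and preserves these moments. It therefore preserves a Gaussian distribution, and also any mixture of such distributions.

One can make $K$ copies of the data set, drawing independent uniform angles for each shot and harmonic. Under the Gaussian hypothesis, the data and the copies are exchangeable. Any statistic, such as $\alpha_3/\alpha_2$ computed with the original alignment code, then exceeds its value in all $K$ copies with probability at most $1/(K+1)$. This holds for any number of modes and any populations.

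\subsection{Free-energy depth and Binder ratio}

We assume that $I$ has a piecewise continuous density and that $\Delta$ is finite, since Eq.~(\ref{eq:depth}) is trivial for infinite $\Delta$. With $\mu=\av I$ we define $I_{1,2}=\mu g(1\mp1/\gamma)$ and $d=I_2-I_1$. Then $I_1+I_2=2g\mu$ and $I_1I_2=g\mu^2$, so that
\begin{equation}\label{eq:zero}
\av{(I-I_1)(I-I_2)}=0 .
\end{equation}
The quadratic is negative only between $I_1$ and $I_2$. Let $p_*$ be the supremum of $p$ on that interval, which is positive by Eq.~(\ref{eq:zero}). Definition (\ref{eq:Delta}) gives $p\ge e^{-\Delta}p_*$ on $[0,I_1]$. Discarding the nonnegative contribution from $I>I_2$, we obtain
\begin{equation}
0\ge e^{-\Delta}p_*\Big(\frac{I_1^3}3+\frac{d\,I_1^2}2\Big)-p_*\frac{d^3}6 .
\end{equation}
Hence $e^\Delta\ge\Lambda=2r^3+3r^2$ with $r=I_1/d=(\gamma-1)/2$. This is Eq.~(\ref{eq:depth}). The bound $\Lambda$ is strictly decreasing in $g$ and equals one at $g=4/3$.

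To see that it is sharp, we take a density that is constant on $[0,I_1]$, larger by the factor $\Lambda$ on $(I_1,I_2]$, and zero beyond. It has $e^\Delta=\Lambda$ and satisfies Eq.~(\ref{eq:zero}). Its mean $\mu'$ and Binder ratio $g'$ therefore obey
\begin{equation}
g'=\frac{I_1+I_2}{\mu'}-\frac{I_1I_2}{\mu'^2}\le\frac{(I_1+I_2)^2}{4I_1I_2}=g .
\end{equation}
Applying Eq.~(\ref{eq:depth}) to this density excludes $g'<g$, so $g'=g$.

For a centered Gaussian, the density of $z$ decreases along every ray from the origin. Its angular average $p(|z|^2)/\pi$ decreases as well, and $\Delta=0$. A Gaussian supported on a line gives a decreasing $\chi^2$ density, with the same conclusion.

\subsection{Detection noise, drifts and finite samples}

The depth is at most $\Delta$ if and only if there is a nonincreasing function $p_\downarrow$ with
\begin{equation}\label{eq:sandwich}
p_\downarrow\le p\le e^\Delta p_\downarrow .
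\end{equation}
Sufficiency is immediate. For necessity we take $p_\downarrow(I)=\inf_{J\le I}p(J)$. Equation~(\ref{eq:sandwich}) is preserved by rescaling $I$ and by mixing ensembles that each satisfy it. This proves the statements on gain and drifts. An isotropic point-spread function commutes with rotations, so it can be absorbed into $W$.

Now we add to $z$ independent noise whose density is isotropic and decreases with the radius. This convolves the planar density of $z$ with the noise density, an operation that commutes with the angular average. The convolution of two radially nonincreasing functions is again radially nonincreasing. Indeed, each is a positive superposition of indicator functions of centered disks, and the overlap of two disks decreases with their separation. Convolving all three terms of Eq.~(\ref{eq:sandwich}) thus shows that the measured depth cannot exceed the true one.

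For a thermal doublet, $I$ is exponentially distributed, and we scale it to unit mean. To first order, the error of $g$ from $M$ independent shots is the sample mean of $I^2-4I+2$. With $\av{I^j}=j!$ this variable has variance $4$, which gives the standard error $2/\sqrt M$.

For a test that is exact at finite $M$, we fix the profile $W$ and two disjoint bins of equal width in $I$ before inspecting the data. Let $M_1$ and $M_2$ be the counts in the lower and the upper bin. If the depth is at most $\Delta$, the upper bin is at most $e^\Delta$ times as probable as the lower one. Given $M_1+M_2$, the count $M_2$ is then binomial with success probability at most $1/(1+e^{-\Delta})$. Its upper tail gives a confidence bound on $\Delta$ without any assumption on the shape of $p$. Shots with other droplet numbers that fall outside the two bins do not affect the test.

\end{document}
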